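\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newenvironment{pf}{\par\noindent\hspace{2em}{\itshape Proof: }}{\hspace*{\fill}\rule{1.3ex}{1.3ex}\par\medskip}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathcal T}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cc}{\mathbf c}
\newcommand{\da}{\mathsf a}
\newcommand{\db}{\mathsf b}
\newcommand{\dd}{\mathsf d}
\newcommand{\dz}{\mathsf z}
\newcommand{\dE}{\mathsf E}

\begin{document}
\title{General reciprocal transformations\\ of flat $F$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.5in}

{\bf Abstract:} We study reciprocal transformations that change both space and time, acting on flat $F$-manifolds that need not be semisimple. We give the transformed connection in closed form and prove that it is flat if and only if an explicit vector field is a weak eventual identity. We then solve this condition completely for semisimple flat $F$-manifolds of dimension at least three with non-zero Laplace invariants. A transformation preserving flatness either satisfies a linear equation with constant coefficients, which extends the condition $e(A)=hA$ of Arsie and Lorenzoni, or belongs, up to inversion, to one of four finite-dimensional families. Three families are of Euler-Poisson-Darboux type, the fourth is elliptic, and all occur in every dimension $n\ge3$.

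\section{Introduction}
The notion of $F$-manifold, due to Hertling and Manin \cite{HM}, retains from a Frobenius manifold only the product of vector fields. Applications to integrable PDEs also require a connection. We work locally, in the holomorphic category, with the following:

\begin{definition}[\cite{manin,LPR}]
Let $\circ$ be a commutative associative product on $TM$ with unit $e$. A torsionless connection $\nabla$ with curvature $R$ is \emph{compatible} if $\nabla e=0$, the tensor $\nabla\circ$ is totally symmetric, and
\begin{equation}\label{cyc}
U\circ R(V,W)+V\circ R(W,U)+W\circ R(U,V)=0.
\end{equation}
If $R=0$, then $(M,\circ,e,\nabla)$ is a \emph{flat $F$-manifold}.
\end{definition}

We call a vector field $X$ a \emph{flow} if $U\circ\nabla_VX$ is symmetric in $U,V$. A flow defines the system of hydrodynamic type $u_t=X\circ u_x$. A function $H$ is a \emph{density} if $(\nabla_UdH)(V\circ W)$ is symmetric in $U,V$. Its \emph{current} $J$ is defined by $dJ(U)=dH(X\circ U)$, and $Hdx+Jdt$ is then a conservation law.

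In the semisimple case there are canonical coordinates $u^1,\dots,u^n$, in which $\p_i\circ\p_j=\delta_{ij}\p_i$ and $e=\sum\p_i$. A compatible connection is determined by its Christoffel symbols $\Gamma_{ij}:=\Gamma^i_{ij}$, $i\ne j$. Flows $X=\sum v^i\p_i$ and densities are the solutions of
\begin{equation}\label{lin}
\p_jv^i=\Gamma_{ij}(v^j-v^i),\qquad \p_i\p_jH=\Gamma_{ij}\p_iH+\Gamma_{ji}\p_jH,\qquad i\ne j,
\end{equation}
and \eqref{cyc} becomes the semi-Hamiltonian condition
\begin{equation}\label{sh}
\p_k\Gamma_{ij}=\Gamma_{ij}\Gamma_{jk}+\Gamma_{ik}\Gamma_{kj}-\Gamma_{ij}\Gamma_{ik},\qquad i,j,k\ \mbox{distinct}.
\end{equation}
If the velocities $v^i$ are distinct, they determine $\nabla$, which is called the \emph{natural connection} of the system. In this case \eqref{sh} is equivalent to $\p_k\Gamma_{ij}=\p_j\Gamma_{ik}$ (see \cite{ts,LPR}).

A \emph{reciprocal transformation} is given by two densities $A,C$ with currents $B,D$:
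\begin{equation}\label{RT}
d\tilde x=Adx+Bdt,\qquad d\tilde t=Cdx+Ddt,\qquad \Omega:=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\end{equation}
We require that $\Delta:=\det\Omega$ does not vanish and that the vector field
\begin{equation}\label{Y}
Y:=\frac{De-CX}{\Delta}
\end{equation}
is invertible. The new system is $u_{\tilde t}=\tilde X\circ u_{\tilde x}$, where $\tilde X=(AX-Be)\circ(De-CX)^{-1}$.

Arsie and Lorenzoni \cite{AL1} treated semisimple flat $F$-manifolds and transformations with $\tilde t=t$. Keeping $\circ$ and $e$ fixed, as we do, they proved that the new natural connection is flat if and only if $e(A)=hA$ for a constant $h$. They left open how to interpret the new connection when time changes too. Their theorem was applied to the generalized $\epsilon$-system in \cite{L}. Natural connections have since been constructed for regular and for cyclic systems \cite{LPG,AL3}, and constant matrices $\Omega$ fall under the Legendre transformations of David and Strachan \cite{DS2}. The parallel problem for flat metrics is studied in \cite{FP,AG}, and Abenda \cite{A} classified the transformations of both variables in that setting for $n\geq 5$. We know of no earlier flatness criterion for \eqref{RT} on flat $F$-manifolds.

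Our first aim is to give such a criterion. For a vector field $Z$ put
\begin{equation}\label{T}
\T_Z(U,V):=(\Lie_Z\circ)(U,V)-[e,Z]\circ U\circ V.
\end{equation}
By \cite{DS1}, the invertible solutions of $\T_Z=0$ are Manin's eventual identities. We call any solution a \emph{weak eventual identity}. We show that the transformed connection is
\begin{equation}\label{tn}
\tilde\nabla=\nabla+Y^{-1}\circ\T_Y,
\end{equation}
and that \emph{it is flat if and only if $Y^{-1}\circ[e,Y]$ is a weak eventual identity} (Theorem \ref{criterion}). Neither semisimplicity nor regularity is assumed.

Our second aim is to solve this nonlinear condition. The natural counterpart of $e(A)=hA$ is the following:

\begin{definition}
The transformation \eqref{RT} is \emph{equivariant} if there are constant upper triangular matrices $P,Q$ such that, for the row $\mathbf X=(e,X)$,
\begin{equation}\label{equiv}
[e,\mathbf X]=\mathbf XQ,\qquad e(\Omega)=P\Omega+\Omega Q.
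\end{equation}
\end{definition}

Equivariant transformations preserve flatness. One might expect the converse when $C\not\equiv0$, but it is false. Theorem \ref{class} lists all the exceptions for semisimple flat $F$-manifolds of dimension $n\ge3$ whose Laplace invariants are non-zero. The list would be incomplete without either of these last two hypotheses. In the remaining cases we prove the criterion but do not give a list.

Section 2 contains the proof of \eqref{tn} and of the criterion. In Section 3 we describe the exceptional families, state the classification and show that every family occurs. In Section 4 we prove that the list is complete. Examples are collected in Section 5.

\section{The flatness criterion}
The next proof combines two known constructions. One is the vectorial fundamental transformation of conjugate nets (see \cite{DSM}), which we write without coordinates. The other is the Legendre transformation of \cite{DS2}.

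\begin{proposition}\label{law}
If $\nabla$ is compatible, so is the connection \eqref{tn}. Moreover $\tilde X$ is a flow of $\tilde\nabla$. If $H$ is a density of $\nabla$ and $Hdx+Jdt=\tilde Hd\tilde x+\tilde Jd\tilde t$, then $\tilde H$ is a density of $\tilde\nabla$.
\end{proposition}

\begin{pf}
Let $\cc$ be the ${\rm End}(TM)$-valued $1$-form $U\mapsto U\circ$. Products of forms are exterior products, so $\cc\cc=0$. The equations for flows and densities read $\cc\,\nabla X=0$ and $(\nabla dH)\,\cc=0$.

Call a connection \emph{admissible} if $d^\nabla\cc=0$ and $\cc R=0$. We have
$$(d^\nabla\cc)(U,V)W=(\nabla_U\circ)(V,W)-(\nabla_V\circ)(U,W)+{\rm Tor}(U,V)\circ W.$$
Taking $W=e$, we see that the compatible connections are the admissible ones with $\nabla e=0$. If $\nabla$ is admissible, then $\nabla+S$ is admissible provided that
\begin{equation}\label{adm}
\cc S+S\cc=0,\qquad d^\nabla(\cc S)=\cc SS.
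\end{equation}

Let $\alpha$ be the column with entries $dA,dC$, so that $d\Omega=\alpha\cc\mathbf X$. Put
$$\mathbf Y=\mathbf X\Omega^{-1}=(Y,Y\circ\tilde X),\qquad \beta=\mathbf Y\alpha\in{\rm End}(TM),\qquad S=\beta\cc-\cc\beta.$$
Then
\begin{equation}\label{nY}
\nabla\mathbf Y=(\nabla\mathbf X)\Omega^{-1}-\beta\cc\mathbf Y,
\end{equation}
and hence $\cc(\nabla\beta)\cc=-\cc\beta\cc\beta\cc$. Since $\cc S=\cc\beta\cc=-S\cc$ and $\cc SS=\cc\beta\cc\beta\cc$, conditions \eqref{adm} hold. Thus $\hat\nabla=\nabla+S$ is admissible.

By \eqref{nY} we have $\cc\,\hat\nabla\mathbf Y=0$. In particular $\hat\nabla_UY=U\circ\hat\nabla_eY$. Define
\begin{equation}\label{tn2}
\tilde\nabla_UV=Y^{-1}\circ\big(\hat\nabla_U(Y\circ V)-U\circ V\circ\hat\nabla_eY\big).
\end{equation}
This connection is obtained from $\hat\nabla$ by conjugating with $Y\circ$, which commutes with $\cc$, and adding a form $S_0$ with $\cc S_0=S_0\cc=0$. So it is admissible, and $\cc\,\tilde\nabla\tilde X=0$. Since $\tilde\nabla e=0$, it is compatible.

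For a density $H$ put $\hat\alpha=dH-(\tilde H,\tilde J)\alpha$. Then $d(\tilde H,\tilde J)=\hat\alpha\cc\mathbf Y$, and so
$$\hat\nabla\hat\alpha=\nabla dH-(\tilde H,\tilde J)\nabla\alpha-\hat\alpha\beta\cc,\qquad(\hat\nabla\hat\alpha)\,\cc=0.$$
Since $d\tilde H(U)=\hat\alpha(Y\circ U)$, this gives $(\tilde\nabla d\tilde H)\,\cc=0$.

It remains to identify \eqref{tn2} with \eqref{tn}. As $\nabla$ is torsionless,
$$\T_Y(U,V)=(\nabla_Y\circ)(U,V)-\nabla_{U\circ V}Y+V\circ\nabla_UY+U\circ\nabla_VY-U\circ V\circ\nabla_eY.$$
By \eqref{nY}, $\nabla_UY=U\circ W-\beta(U\circ Y)$ for some vector field $W$. Hence $\T_Y(U,V)$ equals
$$(\nabla_U\circ)(Y,V)+\beta(U\circ V\circ Y)-U\circ\beta(V\circ Y)-V\circ\beta(U\circ Y)+U\circ V\circ\beta(Y).$$
This is $(\nabla_U\circ)(Y,V)+S_U(Y\circ V)-V\circ S_UY$, which by \eqref{tn2} is $Y\circ(\tilde\nabla_UV-\nabla_UV)$.
\end{pf}

Thus $\tilde\nabla$ is the natural connection of the transformed system whenever that system determines one. For $Y=e/A$, formula \eqref{tn} is the one found in \cite{AL1}.

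\begin{thm}\label{criterion}
Let $(M,\circ,e,\nabla)$ be any flat $F$-manifold, let \eqref{RT} be any reciprocal transformation, and put $Z=Y^{-1}\circ[e,Y]$. The curvature of $\tilde\nabla$ is
$$\tilde R(U,V)W=U\circ\T_Z(V,W)-V\circ\T_Z(U,W).$$
The quadruple $(M,\circ,e,\tilde\nabla)$ is a flat $F$-manifold if and only if $\T_Z=0$.
\end{thm}

\begin{pf}
We use the test for flatness of \cite[Section 4]{AL2}. For a compatible connection, condition \eqref{cyc} and the identity $\nabla_eV=[e,V]$ give
\begin{equation}\label{curv}
R(U,V)=U\circ R(e,V)-V\circ R(e,U),\qquad R(e,U)V=(\Lie_e\nabla)(U,V).
\end{equation}
So it is flat exactly when $\Lie_e\nabla=0$.

A product with a compatible connection satisfies the Hertling-Manin identity $\Lie_{Y\circ Z}\circ=Y\circ(\Lie_Z\circ)+Z\circ(\Lie_Y\circ)$ (see \cite[Section 2.2]{DS2}). Therefore $\Lie_e\circ=0$ and $\T_{Y\circ Z}=Y\circ\T_Z+Z\circ\T_Y$. It follows that
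$$\Lie_e\tilde\nabla=\Lie_e(Y^{-1}\circ\T_Y)=Y^{-1}\circ(\T_{Y\circ Z}-Z\circ\T_Y)=\T_Z.$$
Now apply \eqref{curv} to $\tilde\nabla$.
\end{pf}

\begin{corollary}\label{eqflat}
Equivariant transformations preserve flatness.
\end{corollary}

\begin{pf}
Equations \eqref{equiv} give $[e,\mathbf Y]=-\mathbf YP$, so $Z=-P_{11}e$.
\end{pf}

We can also say exactly how far the theorem of \cite{AL1} extends beyond the semisimple case. Call a hyperplane of $T_pM$ \emph{square-zero} if the product vanishes on it.

\begin{corollary}\label{space}
Let $C=0$ and $\gamma=d\,e(\ln A)$. Then $\tilde\nabla$ is flat if and only if $\ker\gamma$ is square-zero wherever $\gamma\ne0$. If $M$ is connected and some tangent algebra has no square-zero hyperplane, this means that $e(A)=hA$ for a constant $h$.
\end{corollary}

\begin{pf}
Here $Z=-e(\ln A)\,e$, and $\T_Z=0$ reads
$$\gamma(U)V+\gamma(V)U=\gamma(U\circ V)e+\gamma(e)\,U\circ V.$$
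Suppose this holds at a point where $\gamma\ne0$. If $\gamma(e)=0$, taking $V=U$ shows that every $U\notin\ker\gamma$ is a multiple of $e$, which is absurd. So $\gamma(e)\neq0$. For $U,V\in\ker\gamma$, applying $\gamma$ to the equation gives $\gamma(U\circ V)=0$, and then $U\circ V=0$. The converse holds because the equation is an identity for $U=e$.

Finally, if $\gamma\not\equiv0$, square-zero hyperplanes exist on a dense set, and by taking limits they exist everywhere.
\end{pf}

\begin{remark}
Let $E$ be a linear Euler field, that is, $\Lie_E\circ=\circ$ and $\Lie_E\nabla=0$. Where $E$ is invertible it defines a bi-flat structure (see \cite[Proposition 2.4]{AL4}). Since $\Lie_E\T_Y=\T_Y+\T_{[E,Y]}$, the proof of Theorem \ref{criterion} gives $\Lie_E\tilde\nabla=\T_{Y^{-1}\circ[E,Y]}$. So $E$ remains linear if and only if $Y^{-1}\circ[E,Y]$ is a weak eventual identity as well.
\end{remark}

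\section{The semisimple case}
From now on the product is semisimple, $\nabla$ is flat, the $v^i$ are pairwise distinct and $C\not\equiv0$. The indices $i,j,k,l$ in a formula are distinct unless the context says otherwise. \emph{A prime denotes the derivative along $e$.} On a function of one canonical coordinate it is the ordinary derivative. By \eqref{curv}, flatness means $\Gamma_{ij}'=0$. Put
$$y_i=D-Cv^i,\qquad\Xi=(\ln\Delta)'.$$
Since $\T_Z(\p_i,\p_j)=(\p_jZ^i)\p_i+(\p_iZ^j)\p_j$, we have $\tilde\Gamma_{ij}=\Gamma_{ij}+\p_j\ln(y_i/\Delta)$. Thus $\tilde\nabla$ is flat if and only if
\begin{equation}\label{crit}
(\ln y_i)'=f_i(u^i)+\Xi,\qquad i=1,\dots,n,
\end{equation}
for some functions $f_i$ of one variable. For the inverse transformation, $y_i$ and $\Xi$ are replaced by $1/y_i$ and $-\Xi$.

In the variables $t,\tilde t$ the system reads $u^i_t+y_iu^i_{\tilde t}=0$. According to which variable plays the role of space, its natural connection has coefficients
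\begin{equation}\label{G}
\begin{aligned}
G_{ij}&:=\frac{\p_jy_i}{y_j-y_i}=\Gamma_{ij}-\p_j\ln C,\\
\tilde G_{ij}&:=\frac{y_j}{y_i}G_{ij}=G_{ij}+\p_j\ln y_i=\tilde\Gamma_{ij}-\p_j\ln(C/\Delta).
\end{aligned}
\end{equation}
Both sets of coefficients satisfy \eqref{sh}.

\begin{definition}
The \emph{Laplace invariants} of $\nabla$ are $h_{ij}=\p_i\Gamma_{ij}-\Gamma_{ij}\Gamma_{ji}$. The flat $F$-manifold is \emph{nondegenerate} if none of them vanishes identically.
\end{definition}

By \eqref{lin}, the $h_{ij}$ do not change if $\Gamma_{ij}$ is replaced by $\Gamma_{ij}-\p_j\ln H$ for a density $H$. Now $C$ is a density of $\nabla$, and $C/\Delta$ is a density of $\tilde\nabla$. So $G$ and $\tilde G$ have the same Laplace invariants as $\nabla$ and $\tilde\nabla$ respectively.

By \emph{Euler-Poisson-Darboux data} we mean a constant $\kappa$, pairwise distinct functions $\varphi_i(u^i)$, and a function $\Theta=\sum\Theta_i(u^i)$, such that, with $\theta_i=\p_i\Theta$,
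\begin{equation}\label{EPD}
\varphi_i'=\kappa^2-\varphi_i^2,\qquad\theta_i'=-2\varphi_i\theta_i.
\end{equation}
Explicitly, after a shift of $u^i$, either $\varphi_i=\kappa\coth\kappa u^i$ (that is, $1/u^i$ if $\kappa=0$) and $\theta_i=\epsilon_i\varphi_i'$, or $\varphi_i=\pm\kappa$ and $\theta_i=\epsilon_i\exp(\mp2\kappa u^i)$. The functions
\begin{equation}\label{G0}
G^0_{ij}=\frac{\theta_j}{\varphi_j-\varphi_i}
\end{equation}
satisfy \eqref{sh} and $(G^0_{ij})'=-\theta_j$. When no $\varphi_i$ is constant they define the generalized $\epsilon$-system in the coordinates $\varphi_i$ (see \cite{L,KK}).

\begin{definition}\label{types}
A reciprocal transformation is of type {\rm I}, {\rm II} or {\rm III} if the corresponding equations below hold for some Euler-Poisson-Darboux data. In each item $\Xi$ is prescribed up to an additive constant.
\begin{itemize}
\item[\rm I.] $\p_jy_i=G^0_{ij}(y_j-y_i)$, $\;y_i'=(\varphi_i+\Theta)y_i$, and $\Xi=\Theta$.
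\item[\rm II.] $y_i=(\varphi_i-c)\Psi$ and $\Xi=(\ln\Psi)'$, where $c$ is constant and $\p_j\ln\Psi=\theta_j/(\varphi_j-c)$.
\item[\rm III.] $y_i=\varphi_i\Psi-\Phi$ and $\Xi=-\Theta$, where
$$\p_j\Phi=\varphi_j\p_j\Psi-\theta_j\Psi,\qquad\Psi'+\Theta\Psi=\Phi,\qquad\Phi'+\Theta\Phi=\kappa^2\Psi.$$
\end{itemize}
It is of type {\rm IV} if, after shifting the canonical coordinates by constants,
\begin{equation}\label{ell}
y_i=c\,\frac{g(u^i)}{g(u^i-\xi)}\prod_{m=1}^ng(u^m)^{-\epsilon_m},\qquad\Xi={\rm const}-\sum_{m=1}^n\epsilon_mf(u^m).
\end{equation}
Here $c,\epsilon_m$ are constants with $\sum\epsilon_m=1$, and
$$\xi={\rm const}+\sum\epsilon_mu^m,\qquad g(u)=\frac{\sigma(u)}{\sigma(u-a)},\qquad f(u)=\zeta(u)-\zeta(u-a).$$
The functions $\sigma,\zeta$ are Weierstrass functions, possibly trigonometric or rational, and the constant $a$ is not a period.
\end{definition}

\begin{thm}\label{class}
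Consider a nondegenerate semisimple flat $F$-manifold of dimension $n\ge3$, a flow with pairwise distinct velocities, and a reciprocal transformation with $C\not\equiv0$. The connection $\tilde\nabla$ is flat if and only if, on some open set, either the transformation is equivariant, or the transformation or its inverse is of one of the types {\rm I--IV}.
\end{thm}

No nondegeneracy is assumed for $\tilde\nabla$. Sufficiency follows from Corollary \ref{eqflat} and from \eqref{crit}. Indeed, for the four types \eqref{crit} holds with $f_i$ equal, up to a constant, to $\varphi_i$, $\varphi_i'/(\varphi_i-c)$, $-\varphi_i$ and $f(u^i)$ respectively. Necessity is proved in Section 4. First we show that all four types occur.

\begin{proposition}\label{exist}
Let $n\ge3$. For each type, the equations for the $y_i$ have solutions with non-zero, pairwise distinct components, and the solutions depend on finitely many constants. Near a generic point, every such solution comes from a reciprocal transformation between two flat $F$-manifolds. For generic constants the first of these is nondegenerate and the transformation is not equivariant.
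\end{proposition}

\begin{pf}
Types II and IV are explicit. The equations of type I prescribe the derivatives of $y_i$ along the commuting frame $e$, $\p_j$ $(j\ne i)$. Their compatibility conditions reduce to \eqref{sh} and $(G^0_{ij})'=-\theta_j$, so the initial values are arbitrary.

For type III, the functions $\Psi$ and $\Psi_i=\p_i\Psi$ must satisfy
$$\p_j\Psi_i=G^0_{ij}\Psi_i+G^0_{ji}\Psi_j,\qquad\Psi_i'=(\varphi_i-\Theta)\Psi_i-2\theta_i\Psi.$$
This system is compatible for the same reasons. Given a solution, put $\Phi=\Psi'+\Theta\Psi$. The equation for $\p_j\Phi$ follows, and \eqref{EPD} shows that $\Phi'+\Theta\Phi-\kappa^2\Psi$ is constant. The vanishing of this constant is a linear condition on the initial values. It is not proportional to any of the conditions $\Psi=0$ or $y_i=0$, because the coefficients $\varphi_m+\Theta$ of the $\Psi_m$ in it are distinct.

Define $G_{ij}$ and $\tilde G_{ij}$ from the $y_i$ as in \eqref{G}. We claim that $\p_kG_{ij}=\p_jG_{ik}$ and that $G_{ij}'=-\p_j\mu$ for a function $\mu$. For type I we have $G=G^0$ and $\mu=\Theta$. For types II and III, $\Psi$ is a density for $G^0$, we have $G_{ij}=G^0_{ij}-\p_j\ln\Psi$, and $\mu=\Theta+(\ln\Psi)'$. For type IV,
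\begin{align*}
G_{ij}&=\epsilon_j\big[\zeta(u^i-u^j)+\zeta(u^j)-\zeta(\xi)-\zeta(u^i-\xi)\big]\\
&=-\epsilon_j\frac{\sigma(u^i)\,\sigma(u^j-\xi)\,\sigma(u^i-u^j-\xi)}{\sigma(u^j)\,\sigma(u^i-\xi)\,\sigma(u^i-u^j)\,\sigma(\xi)}.
\end{align*}
To see this, note that the two right hand sides agree by the addition formula. Replace $u^i,u^j$ in them by $u^i-a,u^j-a$, keeping $\xi$. The first increases by $\p_j\ln y_i$ and the second is multiplied by $y_j/y_i$, so their common value is $G_{ij}$. The claim now holds with $\mu=\zeta(\xi)-\sum\epsilon_m\zeta(u^m)$.

Thus $G$ satisfies \eqref{sh}. Differentiating \eqref{sh} along $e$ shows that $\mu$ is a density for $G$. These two facts are the compatibility conditions of
\begin{equation}\label{H}
\p_iH=H_i,\qquad\p_jH_i=G_{ij}H_i+G_{ji}H_j,\qquad H_i'=-\mu H_i-H\p_i\mu.
\end{equation}
The quantity $H'+\mu H$ is constant on solutions, so there is a non-zero density $H$ with $H'=-\mu H$. By \eqref{crit}, $\tilde G_{ij}'=-\p_j(\mu-\Xi)$. In the same way we get a density $\tilde H$ for $\tilde G$ with $\tilde H'=(\Xi-\mu)\tilde H$.

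Use the corresponding conservation laws to define $dx=Hd\tilde t+Jdt$ and $d\tilde x=\tilde Hdt+\tilde Jd\tilde t$. Then $C=1/H$ and $\Delta=-\tilde H/H$, and \eqref{G} gives $\Gamma_{ij}'=\tilde\Gamma_{ij}'=0$.

The Laplace invariants for types I--III and for type IV are respectively
$$h_{ij}=\frac{\theta_j(\varphi_i'+\theta_i)}{(\varphi_j-\varphi_i)^2},\qquad h_{ij}=\epsilon_j(1-\epsilon_i)\big(\wp(u^i-\xi)-\wp(u^i-u^j)\big).$$
They are non-zero for generic constants. Generically $\Xi$ is not constant, whereas \eqref{equiv} implies $\Xi={\rm tr}(P+Q)$.
\end{pf}

The elliptic coefficients above are of the kind met in the elliptic hypergeometric systems of Odesskii and Sokolov \cite{OS}.

For any transformation preserving flatness, $H=1/C$ solves \eqref{H}, and the $y_i$ determine $\mu$ up to a constant. Theorem \ref{class} therefore has the following consequence.

\begin{corollary}
In dimension $n\ge3$, the nondegenerate semisimple flat $F$-manifolds admitting a non-equivariant transformation that preserves flatness, with $C\not\equiv0$ and distinct velocities, depend locally on finitely many constants. On all the others such a transformation preserves flatness if and only if \eqref{equiv} holds.
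\end{corollary}

\section{Determination of all the transformations preserving flatness}
In this section we prove necessity in Theorem \ref{class}, so $\tilde\nabla$ is assumed flat. By \eqref{crit} the $y_i$ determine $\Xi$ up to a constant, and it suffices to find them.

\subsection{Preliminary identities}
We work with meromorphic functions on a polydisc, and ``$\ne0$'' means ``not identically zero''. Let $K$ be the field of functions annihilated by $e$. It is stable under each $\p_k$ and algebraically closed in the field of meromorphic functions. We write $\phi\sim\psi$ if $\phi'=\psi'$. Put
\begin{gather*}
\rho_{ij}=y_j/y_i,\qquad N_{ij}=G_{ij}G_{ji}=\tilde G_{ij}\tilde G_{ji},\qquad\ell^j_{ik}=G_{ij}-G_{kj},\\
\lambda_{ij}=\p_j\ln y_i=\tilde G_{ij}-G_{ij},\qquad\omega_i=\p_i\ln y_i,\qquad\mu=(\ln C)',\qquad\tilde\mu=\mu-\Xi.
\end{gather*}
Define $\tilde\ell$ and $\tilde h$ from $\tilde G$. By \eqref{G} and flatness, all the $h,\tilde h,\ell,\tilde\ell$ lie in $K$, and
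\begin{gather}
G_{ij}'=-\p_j\mu,\qquad\p_iG_{ij}=N_{ij}+h_{ij},\label{basic}\\
\p_i\p_j\mu=-N_{ij}'=G_{ij}\p_i\mu+G_{ji}\p_j\mu.\label{mu}
\end{gather}
The same equations hold for $\tilde G,\tilde h,\tilde\mu$. In particular $\p_i\p_j\Xi=0$, so $\Xi=\sum\chi_m(u^m)$. Then \eqref{crit} gives
\begin{equation}\label{cong}
\lambda_{ij}\sim\chi_j,\qquad\omega_j\sim f_j+\chi_j,\qquad\p_j\ln\rho_{ij}\sim f_j.
\end{equation}
Differentiating $\tilde G_{ij}=\rho_{ij}G_{ij}$ along $e$ and along $\p_i$, we find
\begin{gather}
(f_j-f_i)G_{ij}=\p_j\mu-\frac{y_i}{y_j}\,\p_j\tilde\mu,\label{star}\\
\omega_i=\frac{h_{ij}}{G_{ij}}-\frac{\tilde h_{ij}}{\tilde G_{ij}}.\label{omega}
\end{gather}
Directly from the definitions,
\begin{equation}\label{der}
\p_j\omega_i=\tilde h_{ij}-h_{ij},\qquad\p_k\ln\rho_{ij}=\ell^k_{ij}-\tilde\ell^k_{ij}.
\end{equation}
Nondegeneracy implies $G_{ij}\ne0$. It also implies $\ell^j_{ik}\ne0$, because $G_{ij}=G_{kj}$ and \eqref{sh} would give $h_{kj}=0$. Finally, $\rho_{ij}\ne1$ since the velocities are distinct.

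\subsection{The case in which all $N_{ij}$ lie in $K$}
By \eqref{mu}, $\theta_j:=\p_j\mu$ depends only on $u^j$, and $G_{ij}\theta_i+G_{ji}\theta_j=0$. So either $\mu$ is constant or all $\theta_j\ne0$.

In the second case put $\varphi_j=-\theta_j'/(2\theta_j)$. Differentiating the last identity along $e$ gives $(\varphi_j-\varphi_i)G_{ij}=\theta_j$. Then $G_{ij}'=-\theta_j$ becomes $\varphi_j'+\varphi_j^2=\varphi_i'+\varphi_i^2$, and both sides equal a constant $\kappa^2$. Thus $G=G^0$ for some Euler-Poisson-Darboux data. The same dichotomy applies to $\tilde\mu$ and $\tilde G$.

\emph{Both $\mu$ and $\tilde\mu$ are constant.} By \eqref{star} the $f_i$ are equal to one constant, so $y_i'=\nu y_i$ with $\nu$ constant. Hence $[e,X]=re+(\nu-\mu)X$, where $r=(D'-\nu D)/C$. Since $\Gamma_{ij}'=0$, the field $[e,X]$ is a flow. Therefore $re$ is a flow, and $r$ is constant. This defines $Q$ in \eqref{equiv}.

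Put $P=(\Omega'-\Omega Q)\Omega^{-1}$. Its second row is $(0,\mu)$ and its trace is $\Xi-{\rm tr}\,Q$, so $P_{11}$ is constant. Differentiating $\p_jB=v^j\p_jA$ along $e$ shows that the first row of $\Omega'-\Omega Q$ is a conservation law. Hence so is $P_{12}(C,D)$, which means $y_j\p_jP_{12}=0$ for all $j$. So $P$ is constant and the transformation is equivariant.

\emph{Exactly one is constant.} Passing to the inverse if necessary, assume that it is $\tilde\mu$. Then $G=G^0$, and \eqref{star} shows that $f_i-\varphi_i$ is a constant independent of $i$. Absorbing this constant in $\Theta$, we obtain type I.

\emph{Neither is constant.} Then
$$\rho_{ij}^2=\frac{\tilde G_{ij}G_{ji}}{\tilde G_{ji}G_{ij}}=\frac{\tilde\theta_j\theta_i}{\tilde\theta_i\theta_j}.$$
So $\p_k\rho_{ij}=0$, and $\lambda_{ij}=\lambda_j$ does not depend on $i$. Comparing $\tilde G_{ij}=\lambda_jy_j/(y_j-y_i)$ with \eqref{G0} gives
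$$\frac{y_j-y_i}{\tilde\varphi_j-\tilde\varphi_i}=\frac{\lambda_jy_j}{\tilde\theta_j}.$$
This quotient is symmetric and independent of $i$, so it is the same function $\Psi$ for all pairs. Thus $y_i=(\tilde\varphi_i-c)\Psi$ for some function $c$. Since $n\geq3$, the equations $\p_k\rho_{ij}=0$ show that $c$ is constant. Finally $\p_j\ln\Psi=\lambda_j=\tilde\theta_j/(\tilde\varphi_j-c)$. This is type II.

\subsection{An algebraic curve}
For the rest of the section assume that some $N_{ij}\notin K$. Solving the equations that define $\ell^j_{ik}$ and $\tilde\ell^j_{ik}$, we get
\begin{equation}\label{proj}
\tilde G_{ij}=\frac{\ell^j_{ik}y_j-\tilde\ell^j_{ik}y_k}{y_i-y_k},\qquad G_{ij}=\frac{\tilde\ell^j_{ik}y_j^{-1}-\ell^j_{ik}y_k^{-1}}{y_i^{-1}-y_k^{-1}}.
\end{equation}
The right hand side of \eqref{omega} does not depend on $j$. By \eqref{proj}, this is a cubic equation with coefficients in $K$:
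\begin{equation}\label{cubic}
\begin{split}
&(h_{ij}y_j-\tilde h_{ij}y_i)(y_i-y_k)(\ell^k_{ij}y_k-\tilde\ell^k_{ij}y_j)\\
&\qquad=(h_{ik}y_k-\tilde h_{ik}y_i)(y_i-y_j)(\ell^j_{ik}y_j-\tilde\ell^j_{ik}y_k).
\end{split}
\end{equation}

Let $F$ be the field generated over $K$ by all the $\rho_{ij}$. It contains the $G,\tilde G,\lambda,\omega$, so it contains the $f_j,\chi_j$ and is stable under each $\p_k$. For any fixed $i,j,k$,
\begin{equation}\label{gen}
F=K(\rho_{ij},\chi_j)=K(\rho_{ij},\rho_{ik}).
\end{equation}
Indeed, $K(\rho_{ij},\chi_j)$ contains every $\lambda_{mj}$ and $G_{ij}=\lambda_{ij}/(\rho_{ij}-1)$. So it contains every $G_{mj}$, $\tilde G_{mj}$ and $\rho_{mj}$, $m\neq j$. The second equality follows from \eqref{proj}.

\begin{lemma}
The field $F$ has transcendence degree one over $K$.
\end{lemma}

\begin{pf}
The degree is positive because $F\ne K$. Suppose it is two. By \eqref{gen}, each equation \eqref{cubic} is then a polynomial identity. Its six linear factors are non-zero, so $y_i-y_k$ is proportional to $h_{ik}y_k-\tilde h_{ik}y_i$. Thus $\tilde h=h$ for all pairs.

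By \eqref{omega} and \eqref{der}, $\omega_i\lambda_{ij}=h_{ij}(\rho_{ij}-1)^2/\rho_{ij}$ and $\p_k\omega_i=0$. Hence
$$\frac{\p_k\lambda_{ij}}{\lambda_{ij}}=\p_k\ln h_{ij}+\frac{\rho_{ij}+1}{\rho_{ij}-1}\,\p_k\ln\rho_{ij}.$$
Here $\p_k\lambda_{ij}$ and $\p_k\ln\rho_{ij}$ lie in $K$, while $\lambda_{ij}$ and $\rho_{ij}$ are algebraically independent. So $\p_k\rho_{ij}=0$, that is, $\tilde\ell=\ell$ for all triples. Now \eqref{proj} gives $N_{ij}=\ell^j_{ik}\ell^i_{jk}\in K$ for all pairs, a contradiction.
\end{pf}

Let $\bar K$ be an algebraic closure of $K$, and let $\Sigma$ be the smooth projective curve over $\bar K$ with function field $\bar KF$. The $\p_k$ extend to commuting derivations of this field. Any finite number of its elements can be viewed as functions on a smaller polydisc.

We use Seidenberg's theorem \cite{Se}: \emph{a derivation of a Noetherian domain containing $\mathbb Q$ maps the integral closure of the domain into itself.}

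\begin{lemma}\label{reg}
Each $\p_k$ preserves the local ring of every point $p\in\Sigma$.
\end{lemma}

\begin{pf}
Choose $i,j\ne k$, and choose signs so that $\rho_{ij}^{\pm1}$ and $\chi_j^{\pm1}$ are regular at $p$. By \eqref{der}, $\p_k$ preserves the $\bar K$-algebra they generate. By \eqref{gen}, the local ring at $p$ is a localization of its integral closure.
\end{pf}

In particular, $e$ is a non-zero regular vector field on $\Sigma$, so $\Sigma$ has genus at most one.

Let $\tau$ be a local parameter at $p$ and put $\tau_k=(\p_k\tau)(p)$. For any $\phi\ne0$,
\begin{equation}\label{ord}
\p_k\ln\phi={\rm ord}_p(\phi)\,\frac{\tau_k}{\tau}+O(1).
\end{equation}
Call $p$ \emph{$k$-fixed} if $\tau_k=0$. At such a point $\p_k$ does not lower orders. At any other point it lowers every non-zero order by exactly one. Call $p$ a \emph{$j$-point} if it is $k$-fixed for all $k\ne j$. Every pole of a function of $u^j$ alone, such as $f_j$ or $\chi_j$, is a $j$-point.

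\begin{lemma}\label{poles}
There is a point $p_0\in\Sigma$ with the following properties.
\begin{itemize}
\item[\rm(a)] At $p_0$ all $\tau_k\ne0$, and $G_{ij}$ and $\tilde G_{ij}$ are of the form $-\tau_j/\tau+O(1)$. Moreover $\rho_{ij}(p_0)=1$ and $\omega_i(p_0)=0$, while $\omega_i\ne0$.
\item[\rm(b)] The polar divisors of $N_{ij}$, $G_{ij}$, $\tilde G_{ij}$ are $2p_0$, $p_0+\db_j$, $p_0+\da_j$. Each of $\da_j,\db_j$ is zero or a single $j$-point. The non-zero $\da_j$ are pairwise distinct, and so are the non-zero $\db_j$.
\end{itemize}
\end{lemma}

\begin{pf}
The polar divisor $\Pi_j$ of $G_{ij}$ does not depend on $i$. We compare orders in $\p_iG_{ij}=G_{ij}G_{ji}+h_{ij}$ and in the equation with $i,j$ exchanged.

If $p$ lies in $\Pi_i$ and in $\Pi_j$, then both poles are simple, $\tau_i\tau_j\ne0$, and $G_{ij}=-\tau_j/\tau+O(1)$. If $p$ lies in $\Pi_i$ but not in $\Pi_j$, then $N_{ij}$ is regular at $p$ and $G_{ij}(p)=0$. Since $\ell^j_{ik}\ne0$, a point lying in $\Pi_i$ and $\Pi_k$ must therefore lie in every $\Pi_j$. So the poles of each $N_{ij}$ are exactly the points common to all the $\Pi_j$. Such a point $p_0$ exists, because some $N_{ij}\notin\bar K$.

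The point $p_0$ is not a $j$-point, so $\lambda_{ij}\sim\chi_j$ is regular there. This gives the principal part of $\tilde G_{ij}$, the value $\rho_{ij}(p_0)=1$ and, by \eqref{omega}, the value $\omega_i(p_0)=0$. Since $\rho_{ij}\ne1$, we get $\rho_{ij}\notin\bar K$. Then \eqref{omega} and $h_{ij}\ne0$ give $\omega_i\ne0$. This proves (a).

By \eqref{ord} at $p_0$, we have $\p_j\omega_i\ne0$ and $\p_k(\rho_{ij}-1)\ne0$. By \eqref{der}, $\tilde h_{ij}\ne h_{ij}$ and $\tilde\ell^k_{ij}\ne\ell^k_{ij}$. Hence \eqref{cubic} defines a plane cubic, possibly reducible, which is smooth at $(1:1:1)$. By \eqref{gen}, the map $(y_i:y_j:y_k)$ sends $\Sigma$ birationally onto a component of this cubic. So only one point of $\Sigma$ lies over $(1:1:1)$, and $p_0$ is unique.

By \eqref{proj}, $\tilde G_{ij}$ is a linear projection. Its centre lies on the cubic, because its numerator divides one side of \eqref{cubic} and its denominator divides the other. So $\tilde G_{ij}$ has degree at most two on $\Sigma$. Dividing \eqref{cubic} by $(y_iy_jy_k)^2$ gives a cubic in $y_i^{-1},y_j^{-1},y_k^{-1}$, and the same argument applies to $G_{ij}$.

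Thus $\da_j$ and $\db_j$ have degree at most one. They are $j$-points because $\p_iG_{ij}$ and $\p_i\tilde G_{ij}$ are regular away from $p_0$ for every $i\neq j$. The last assertion holds because $N_{ij}$ has no pole except $p_0$.
\end{pf}

By Lemma \ref{poles} we can write the divisors of $G_{ij}$ and $\tilde G_{ij}$ as
$$(G_{ij})=\db_i+\dz_{ij}-\db_j-p_0,\qquad(\tilde G_{ij})=\da_i+\tilde\dz_{ij}-\da_j-p_0,$$
with $\dz_{ij},\tilde\dz_{ij}$ effective. The zero divisor of $N_{ij}$ is
\begin{equation}\label{zz}
\dz_{ij}+\dz_{ji}=\tilde\dz_{ij}+\tilde\dz_{ji}.
\end{equation}
At a point of $\dz_{ij}$ the function $\p_iG_{ij}$ takes the value $h_{ij}\ne0$. So this point is not $i$-fixed, and all zeros of $G_{ij}$ are simple.

\begin{lemma}\label{div}
There are effective divisors $\dd_j$, consisting of $j$-points at which all the $\tilde G_{kj}$ vanish, such that $\tilde\dz_{ij}-\dz_{ij}=\dd_j-\dd_i$ and $\deg(\db_j+\dd_j)\le1$.
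\end{lemma}

\begin{pf}
Let $q$ lie in $\dz_{ji}$ but not in $\tilde\dz_{ji}$. Since $q$ is not $j$-fixed, it differs from all $\da_m,\db_m$ with $m\ne j$. It differs from $p_0$, and from $\db_j$ because the zeros of $G_{ji}$ are simple. By \eqref{zz} it lies in $\tilde\dz_{ij}$, so it also differs from $\da_j$. Thus all the $G$ and $\tilde G$ are regular at $q$, and $\rho_{ij}=G_{ji}/\tilde G_{ji}$ has a simple zero there.

By \eqref{cong} and \eqref{ord}, $f_j$ has a pole at $q$, and every $\rho_{kj}$ has a simple zero. So $q$ is a $j$-point, and both $\tilde G_{kj}=\rho_{kj}G_{kj}$ and $G_{jk}=\rho_{kj}\tilde G_{jk}$ vanish at $q$. The latter zero is simple, so $\tilde G_{jk}(q)\ne0$.

The set of such points $q$ is therefore independent of $i$. Let $\dd_j$ be their sum. It is the positive part of $\dz_{ji}-\tilde\dz_{ji}$, so \eqref{zz} gives the stated formula.

Suppose that $\deg(\db_j+\dd_j)\ge2$. Then $G_{jk}$ and $G_{jl}$ have degree two, and both have zero divisor $\db_j+\dd_j$. By \eqref{basic},
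$$\frac{h_{jk}}{G_{jk}}-\frac{h_{jl}}{G_{jl}}=\p_j\ln\frac{G_{jk}}{G_{jl}}-\ell^j_{kl}.$$
The left hand side is regular off this divisor, and the right hand side is regular on it. So this function lies in $\bar K$, and evaluation at $p_0$ shows that it is zero. Hence $\db_k=\db_l\ne0$, contrary to Lemma \ref{poles}.
\end{pf}

We conclude that
\begin{equation}\label{rho}
(\rho_{ij})=\dE_j-\dE_i,\qquad\dE_j:=\db_j+\dd_j-\da_j.
\end{equation}
The degree of $\dE_j$ is independent of $j$, and it equals $0$ or $\pm1$.

\subsection{The case $\deg\dE_j=\pm1$}
Here $\dE_j=\pm q_j$ for distinct $j$-points $q_j$, and $\Sigma$ is rational. Nondegeneracy is not used again in this case. We may therefore pass to the inverse transformation and assume $\dE_j=-q_j$.

Let $z$ be a coordinate on $\Sigma$ with pole $p_0$. By Lemmas \ref{reg} and \ref{poles}, $\p_kz$ is a polynomial in $z$ of degree exactly two. The polynomial $z'$ also has degree two: if its degree were $r<2$, then $[e,\p_k]z$ would have degree $r+1$. After an affine change of $z$, we have $z'=\kappa^2-z^2$ with $\kappa\in\bar K$. Write $\p_kz=\tau_k(\kappa^2-z^2)+\alpha z+\beta$. Then
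$$0=[e,\p_k]z=\alpha z^2+2\beta z+\alpha\kappa^2-\p_k\kappa^2.$$
So $\kappa$ is a constant and $\p_kz=\tau_k(\kappa^2-z^2)$.

Let $z_j=z(q_j)$. Since $q_j$ is a $j$-point, $\p_kz_j=\tau_k(\kappa^2-z_j^2)$ for $k\ne j$. Differentiation now shows that
$$\varphi_j:=z+\frac{\kappa^2-z^2}{z-z_j}$$
depends only on $u^j$ and satisfies $\varphi_j'=\kappa^2-\varphi_j^2$.

By \eqref{rho} and $\rho_{ij}(p_0)=1$, we have $\rho_{ij}=(z-z_i)/(z-z_j)$. Hence $y_i=(\varphi_i-z)\Psi$ for some function $\Psi$. Put $\Phi=z\Psi$ and $\Theta=z-(\ln\Psi)'$. Then
$$\Psi'+\Theta\Psi=\Phi,\qquad\Phi'+\Theta\Phi=\kappa^2\Psi,\qquad(\ln y_i)'=-\varphi_i-\Theta.$$
By \eqref{crit}, $\Xi+\Theta$ is constant and $f_j-f_i=\varphi_i-\varphi_j$.

Define $\theta_j$ by $\p_j\Phi=\varphi_j\p_j\Psi-\theta_j\Psi$, so that $G_{ij}=\theta_j/(\varphi_j-\varphi_i)-\p_j\ln\Psi$. The condition $(\ell^j_{ik})'=0$ gives $\theta_j'=-2\varphi_j\theta_j$. Equation \eqref{star} becomes
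$$-\theta_j+(\varphi_j-\varphi_i)\,\p_j\ln\Psi=\p_j\Xi+(\varphi_j-\varphi_i)\frac{\Psi\,\p_j\tilde\mu}{y_j}.$$
Using two values of $i$, we get $\theta_j=-\p_j\Xi=\p_j\Theta$. The transformation is of type III.

\subsection{The case $\deg\dE_j=0$}
The points of $\dE_i$ are $j$-fixed. So by \eqref{cong}, \eqref{ord} and \eqref{rho}, the principal part of $f_j$ at any point is $\tau_j/\tau$ times the multiplicity of that point in $\dE_j$.

If $\da_j=0$, then $\db_j=\dd_j=0$, and $\omega_j\sim f_j+\lambda_{ij}$ has no pole. This contradicts Lemma \ref{poles}(a), so all $\da_j\ne0$.

If $\dd_j\ne0$, the functions $\tilde G_{kj}$, $k\neq j$, have a common zero and differ by elements of $\bar K$, so they coincide. They then vanish at the three distinct points $\dd_j,\da_k,\da_l$, which is impossible in degree two. Hence $\dd_j=0$, all $\db_j\ne0$, and $\dz_{ij}=\tilde\dz_{ij}$ is a single point.

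Let $\iota_j$ and $\tilde\iota_j$ be the involutions of the double covers $G_{ij}$ and $\tilde G_{ij}$. They do not depend on $i$, and they act by
$$\iota_j:\ \db_j\leftrightarrow p_0,\quad\db_i\leftrightarrow\dz_{ij},\qquad\qquad\tilde\iota_j:\ \da_j\leftrightarrow p_0,\quad\da_i\leftrightarrow\dz_{ij}.$$
So $\tilde\iota_j\iota_j$ sends $\db_m$ to $\da_m$ for every $m=1,\dots,n$. It is a translation if $\Sigma$ has genus one, and a M\"obius transformation otherwise. Since $n\ge3$, in both cases it is an automorphism $T$ independent of $j$. We have $T\ne{\rm id}$, because $\rho_{ij}\notin\bar K$.

\begin{lemma}\label{group}
The curve $\Sigma$ is the normalization of a Weierstrass cubic whose smooth part contains $p_0$ and all $\da_j,\db_j$. On the smooth part, $T$ is a translation and $e$ is an invariant vector field. The $G_{ij}$ and $\tilde G_{ij}$ are units at the singular point, if there is one.
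\end{lemma}

\begin{pf}
This is clear in genus one. In genus zero choose a coordinate $w$ in which $T$ is $w\mapsto w+1$ or $w\mapsto\gamma w$. Put $\varpi=dw$ or $\varpi=dw/w$ respectively.

Each of our involutions conjugates $T$ to $T^{-1}$. So it has the form $w\mapsto c-w$, respectively $w\mapsto c/w$. The only other possibility is that it equals $T$, with $\gamma=-1$, and then its partner would be the identity.

The involutions preserve the fixed set of $T$, which has at most two points. Since the $\db_j=\iota_jp_0$ are at least three distinct points, $p_0$ is not in this set. Hence neither are the $\da_j,\db_j,\dz_{ij}$.

Let $\mathcal O$ be the ring of functions of the form $c+O(w^{-2})$ at infinity, respectively the ring of functions with equal finite values at $0$ and $\infty$. It is the local ring of a cusp, respectively of a node. Being invariant under the involutions, the $G_{ij}$ and $\tilde G_{ij}$ are units of $\mathcal O$. By \eqref{cong} and \eqref{omega}, $f_j\in\mathcal O$.

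Therefore the residues of $f_j\varpi$ at $\da_j$ and $\db_j$ add up to zero. At a $j$-point $\tau_j$ is the value of $e(\tau)$, so $\varpi(e)$ takes the same value at $\db_j$ and at $T\db_j$. Since $e$ is regular, $\varpi(e)$ is a combination of $1,w,w^2$, respectively of $w^{-1},1,w$. The difference of $\varpi(e)$ and its pull-back by $T$ thus has at most two zeros off the fixed set, unless $\varpi(e)\in\bar K$. It has at least three, so $e$ is invariant.
\end{pf}

We uniformize the cubic with origin $p_0$. On a smaller polydisc we get a function $\xi$ with $\xi'=1$, such that our functions are elliptic functions of $\xi$, possibly degenerate. Their coefficients and periods are annihilated by $e$. Let $\db_j$ be $\xi=\beta_j$, and let $T$ be the translation by $a$. Then
$$f_j\sim\zeta(\xi-\beta_j)-\zeta(\xi-\beta_j-a).$$

Restrict this formula to an orbit of $e$. It shows that the function $f_j$ of one variable extends meromorphically to $\mathbb C$. Its poles of residue $1$ form the coset of $u^j-\xi+\beta_j$ modulo the periods, and its poles of residue $-1$ form the translate of this coset by $a$. These sets cannot depend on the orbit. So the periods, $a$ and $u^j-\xi+\beta_j$ are constant.

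Shift the canonical coordinates so that $\xi-\beta_j=u^j$. With $f,g$ as in Definition \ref{types}, we have $f_j\sim f(u^j)$. By \eqref{rho} and $\rho_{ij}(p_0)=1$,
\begin{equation}\label{rhoell}
\rho_{ij}=\frac{g(u^j)\,g(u^i-\xi)}{g(u^i)\,g(u^j-\xi)}.
\end{equation}

Put $\epsilon_j=\p_j\xi$, so that $\epsilon_j'=0$ and $\sum\epsilon_j=1$. By Lemma \ref{poles}(a), $G_{ij}$ and $\tilde G_{ij}$ have residue $-\epsilon_j$ at $\xi=0$. By Lemma \ref{group}, they have residue $\epsilon_j$ at $\db_j$ and at $\da_j$ respectively. Therefore
$$\chi_j\sim\tilde G_{ij}-G_{ij}\sim-\epsilon_jf(u^j).$$
So $\epsilon_j=-\chi_j'/f'(u^j)$ depends only on $u^j$. Since $\epsilon_j'=0$, it is constant.

Let $\hat y_i$ be the expression in \eqref{ell} with $c=1$. By \eqref{rhoell}, $y_i=c\,\hat y_i$ for a function $c$ independent of $i$. We have
$$\p_i\ln\hat y_i=(1-\epsilon_i)\big(f(u^i)-f(u^i-\xi)\big)\sim f_i+\chi_i\sim\omega_i,$$
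and both $\p_i\ln\hat y_i$ and $\omega_i$ vanish at $p_0$. So they are equal, and $c$ is constant. The transformation is of type IV, and Theorem \ref{class} is proved.\hspace*{\fill}\rule{1.3ex}{1.3ex}

\section{Examples}
\subsection{The $\epsilon$-system}
Let $v^i=u^i-\epsilon\sum_mu^m$, so that $\Gamma_{ij}=\epsilon/(u^i-u^j)$. Take
$$A=0,\qquad B=-1,\qquad C=\prod_m(u^m)^{-\epsilon},\qquad D=-\epsilon C\sum_mu^m.$$
Then $y_i=-Cu^i$ and $\Delta=C$, so $Y=-\sum u^i\p_i$ and $\tilde\nabla=\nabla$. For $\epsilon\ne0$ the transformation is not equivariant, since $(\ln\Delta)'$ is not constant. Its inverse is of type II, with $\kappa=c=0$, $\varphi_i=1/u^i$ and $\theta_i=\epsilon\varphi_i^2$.

\subsection{Dimension two}
Let $\varphi_i=1/u^i$, and for generic constants $r,s$ put
$$y_1=(\varphi_1-\varphi_2)^s,\qquad y_2=ry_1,\qquad\Xi=-s(\varphi_1+\varphi_2).$$
Then \eqref{crit} holds with $f_i=0$. The coefficients $G_{ij}$ have the form \eqref{G0} with $\theta_1=rs\varphi_1^2/(r-1)$ and $\theta_2=s\varphi_2^2/(1-r)$. So do the $\tilde G_{ij}$, with $\theta_1/r$ and $r\theta_2$. In each case $\Theta$ is a density, so the construction \eqref{H} applies. It gives a reciprocal transformation between nondegenerate flat $F$-manifolds, which is not equivariant.

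Neither this transformation nor its inverse is of type I, III or IV, because $y_2/y_1$ is constant. Neither is of type II, because $\p_1\p_2\ln y_1\ne0$. So the hypothesis $n\ge3$ in Theorem \ref{class} is necessary.

\subsection{A degenerate example}
If all $\Gamma_{ij}=0$, the flows are given by arbitrary functions $v^i(u^i)$. The exchange of $x$ and $t$ has $y_i=-v^i(u^i)$ and $\Xi=0$, so it preserves flatness. For generic $v^i$ it is not equivariant, and it is not among the finite-dimensional families I--IV or their inverses. So nondegeneracy cannot be dropped from Theorem \ref{class}.

\subsection{A non-semisimple example}
On $\mathbb C^n$ with the trivial connection, let $e=\p_1$ and $\p_a\circ\p_b=0$ for $a,b\ge2$. Every function $A(u^1)$ is a density. By Corollary \ref{space}, every non-vanishing one defines a transformation with $\tilde t=t$ that preserves flatness. So the exception for square-zero hyperplanes in that corollary does occur.

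\end{document}
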